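\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The least degree of a commutator]
{The least degree of a commutator\\ in a free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S10; 16U70; 14H50.}

\begin{abstract}
Let $f,g$ be elements of degrees $n,m$ of a free associative algebra over a field
of characteristic 0. Assume that $g$ generates its centralizer and that $m$ does not
divide $n$, and put $d=\gcd(m,n)$. We find the least possible value of $\deg([f,g])$
for all $n>m$ with $m\neq 3d$. It is $n-d+2$ if $m\geq 4d$. If $m=2d$ and $d\geq 3$,
it is $n-m+4$ for odd $d$ and $n-m+5$ for even $d$. For $m=3d$ we find it up to an
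error smaller than $d/2$. As a consequence, the conjecture of Jie-Tai Yu that
$\deg([f,g])>m$, which Drensky and Yu disproved for $n/m=3/2$, is true for every
other ratio $n/m$, with the possible exception of $4/3$. The same holds for the
conjecture of Makar-Limanov and Yu on fractional powers in the
Malcev -- Neumann algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a field of characteristic zero and $K\langle X\rangle$ is the free
associative algebra on a finite set $X=\{x_1,x_2,\ldots\}$. A nonconstant polynomial
$g$ \emph{generates its centralizer} if this centralizer is $K[g]$. By the theorem of
Bergman \cite{B1}, this means that $g$ is not of the form $\Phi(h)$ with
$\Phi\in K[t]$, $\deg(\Phi)\geq 2$.

Suppose that $f,g$ are algebraically independent, their leading forms are
algebraically dependent, and neither degree divides the other. Makar-Limanov and Yu
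\cite{MLY} proved that every nonzero $Q\in K\langle x,y\rangle$ satisfies
\begin{equation}\label{MLY}
\deg(Q(f,g))\geq \frac{\deg([f,g])}{\deg(fg)}\,w(Q),
\end{equation}
where $w$ is the weighted degree with $w(x)=\deg(f)$, $w(y)=\deg(g)$. To apply this
inequality, for instance to automorphisms, one needs a lower bound for $\deg([f,g])$.
The following bound was proposed, see \cite{DY}.

\begin{conjecture}\label{Yu}
{\rm (Jie-Tai Yu)} If $f,g$ are as above and each of them generates its centralizer,
then $\deg([f,g])>\min\{\deg(f),\deg(g)\}$.
\end{conjecture}

Drensky and Yu \cite{DY} disproved the conjecture. For every odd $d\geq 5$ they
constructed a pair with
\[
\deg(g)=2d,\quad \deg(f)=3d,\quad \deg([f,g])=d+4,
\]
and they asked how small the commutator can be. Li and Yu \cite{LY} carried these
examples over to positive characteristic. We study the question in its exact form.

\begin{problem}\label{least}
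For given $\deg(g)$ and $\deg(f)$, find the least value of $\deg([f,g])$ under the
hypotheses of Conjecture \ref{Yu}.
\end{problem}

Our main result solves this problem unless the smaller degree is three times the
greatest common divisor. The lower bounds need no assumption on the centralizer of $f$.

\begin{theorem}\label{main}
Let $g\in K\langle X\rangle$ be of degree $m$ and generate its centralizer. Let $f$ be
of degree $n$, where $m$ does not divide $n$, and let $d=\gcd(m,n)$.

{\rm (i)} If $m\geq 4d$, then $\deg([f,g])\geq n-d+2$.

{\rm (ii)} If $m=2d$, then
\[
\deg([f,g])\geq
\begin{cases}
n-m+3,& d=1,\\
n-m+4,& d=2,\text{ or $d\geq 3$ is odd},\\
n-m+5,& \text{$d\geq 4$ is even}.
\end{cases}
\]

{\rm (iii)} If $m=3d$, then $\deg([f,g])\geq n-d+2-(d-1)^2/(2d)$.

For all $n>m$ not divisible by $m$, the bounds in {\rm (i)} and {\rm (ii)} and the
value $n-d+2$ in {\rm (iii)} are attained by pairs in $K\langle x,y\rangle$ satisfying
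the hypotheses of Conjecture \ref{Yu}.
\end{theorem}

Thus the estimate is governed by the larger of the two degrees. The examples of
\cite{DY} are optimal, including the additive constant 4, and they are exceptional.
Indeed, $n>m$ implies $n\geq m+d$, so the theorem gives at once:

\begin{corollary}\label{cor}
Let $f,g$ be as in Theorem \ref{main}, with $n>m$. If $n/m$ is different from $3/2$
and $4/3$, then $\deg([f,g])>m$, so Conjecture \ref{Yu} is true for these degrees.
For the degrees $2d,3d$ the conjecture is true if and only if $d\leq 4$. For the
degrees $3d,4d$ it is true if $d\leq 5$.
\end{corollary}

We do not settle the conjecture for the degrees $3d,4d$ with $d\geq 6$.

Section 1 contains the examples. In Section 2 we deform the pair $f,g$ until the
leading form of $g$ contains a power of a variable. This reduces the problem to the
behaviour at infinity of a polynomial function on a plane curve $p(x)=p(y)$. The
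deformation inverts the map $\theta\mapsto[g,\theta]$ in a completion, in the spirit of
the lemma on radicals \cite{B2} used in \cite{MLY}. In Section 3 we count zeros on the
curve and obtain (ii) and (iii). The components of the curve are controlled by Schur
rings, which Pakovich and Muzychuk \cite{PM} applied to monodromy groups of polynomials.
For (i), in Section 4, we approximate a part of the curve by a curve $\rho(x)=\rho(y)$
of small degree. We find it by means of an unstable vector bundle, as in the method of
Reider \cite{R}. We then conclude by a descent modelled on the characteristic sequences
of Abhyankar and Moh \cite{AM}. Section 5 gives two applications.

\section{The extremal examples}

We use the following test. Assign integer weights to a pair of free generators of
$K\langle x,y\rangle$. A polynomial of weighted degree 1 cannot be of the form
$\Phi(h)$ with $\deg(\Phi)\geq 2$, so it generates its centralizer. In both examples
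$n>m$ and $m$ does not divide $n$. The leading forms of $f$ and $g$ are powers of that
of $h$. Once $g$ is known to generate its centralizer, $[f,g]\neq 0$, so $f$ and $g$
are algebraically independent \cite{C}.

\begin{example}\label{ex1}
Write $m=ad$ and $n=jm+id$ with $0<i<a$. Let
\[
h=x^d+y,\quad g=h^a+x,\quad f=g^jh^i+g.
\]
Then $[f,g]=g^j[h^i,x]$ and $[h,x]=[y,x]$. Hence
\[
\deg([f,g])\leq jm+(i-1)d+2=n-d+2.
\]
The elements $g,h$ are free generators. If $g$ has weight 1 and $h$ has weight $-j$,
then $f$ and $g$ have weighted degree 1, so they generate their centralizers.
\end{example}

\begin{example}\label{ex2}
Let $m=2d$, $d\geq 3$, and $n=3d+jm$. Suppose that $vh=hw$ and $\deg(h)=d$. Put
\[
g=h^2+v+w,\quad f_0=h^3+hv+hw+wh,\quad f=g^jf_0+g.
\]
The formulas for $g$ and $f_0$ are those of \cite{DY}. The computation there uses only
the relation $vh=hw$ and gives $[f_0,g]=h(v^2+vw)-(vw+w^2)h$. Since $v^2h=hw^2$, we can
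rewrite this as
\[
[f_0,g]=h\bigl(v(v-w)+2(v-w)w\bigr)+\bigl(2v(v-w)+(v-w)w\bigr)h.
\]
Therefore $\deg([f,g])\leq n-m+\deg(v)+\deg(v-w)$. We choose $v,w,h$ and a pair of free
generators $u,u'$ as follows; the first row is the choice of \cite{DY}.
\[
\begin{array}{c|c|c|c|c}
d&(u,u')&v&w&h\\ \hline
2k+1&(x,y)&uu'&u'u&v^ku\\
3k+1&(x,x^2+y)&uu'&u'u&v^ku\\
3k+2&(x^2+y,x)&uu'&u'u&v^ku\\
3k+3&(x,y)&xyx+xy&xyx+yx&v^kxyx
\end{array}
\]
In each row $vh=hw$ and $v-w=\pm[x,y]$. Thus we reach $\deg([f,g])\leq n-m+4$ for odd
$d$, and $\deg([f,g])\leq n-m+5$ for every $d$. If $u,u'$ have weights $-T,T+1$ with $T$
large, then $f$ and $g$ have weighted degree 1, so they generate their centralizers.
\end{example}

\section{Reduction to commuting variables}

We write $x=x_1$. If $\deg([f,g])=m+n$, Theorem \ref{main} is obvious. So we study the
inequality
\begin{equation}\label{drop}
\deg([f,g])\leq m+n-D,
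\end{equation}
where $D$ is a positive integer.

\begin{lemma}\label{deform}
Let $f,g$ be of degrees $n,m$ and satisfy \eqref{drop}, and let $g$ generate its
centralizer. Then over some algebraically closed extension of $K$ there is a pair with
the same properties such that $x^m$ occurs in $g$.
\end{lemma}

\begin{proof}
The centralizer is defined by linear equations, so the hypotheses are preserved by field
extensions. Let $U$ be the leading form of $g$ and suppose that $\deg_x(U)<m$. It is
sufficient to find, over an extension, a pair for which $\deg_x(U)$ is larger.

Write $U=u_1\cdots u_r$ with irreducible homogeneous factors. Some factor $u=u_q$, of
degree $e$, does not contain $x^e$. If $e=1$ and $x_i$ occurs in $u$, we substitute
$x_i\mapsto x_i+sx$ over $K(s)$. Let $e\geq 2$ and write
\[
u=\sum_{i,k}x_iu_{ik}x_k=\sum_ix_iu_{i*}=\sum_ku_{*k}x_k.
\]
Let $E$ be the universal field of fractions of $K\langle X\rangle$. A matrix over
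$K\langle X\rangle$ of rank 1 over $E$ is the product of a column and a row over
$K\langle X\rangle$ \cite[Section 7.5]{C}. Since $u$ is irreducible, the matrix
$(u_{ik})$ is not of rank 1. Hence we can fix $i,k$ and a linear map
$\lambda\colon E\to K$ with
\begin{equation}\label{lambda}
\lambda(u_{ik}-u_{i*}u^{-1}u_{*k})=1.
\end{equation}

\emph{A vector field preserving \eqref{drop}.}
Let $A=K[s]/(s^N)$. For the moment, let $f,g\in A\langle X\rangle$ be any liftings of
our pair of degrees $n,m$. Let $\mathcal M$ consist of the series $\sum_j\theta_jt^j$,
with $\theta_j\in E\otimes_KA\langle X\rangle$, for which $j+\deg(\theta_j)$ is bounded
above. Here $\deg(\theta_j)$ refers to the second tensor factor. The maximum of
$j+\deg(\theta_j)$ is the degree of the series.

We make $\mathcal M$ an $A\langle X\rangle$-bimodule. A word $a$ acts from the left as
$at^{\deg(a)}$ on the first factor, and from the right as $a$ on the second factor. The
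left action of $g$ is invertible, because its coefficient at $t^m$ is a unit of
$E\otimes A$. Hence $\theta\mapsto g\theta-\theta g$ is bijective on $\mathcal M$. Its
inverse $\theta\mapsto\sum_{j\geq 0}g^{-j-1}\theta g^j$ lowers degrees by $m$.

Let $\Delta\colon A\langle X\rangle\to\mathcal M$ be the $A$-linear derivation which
sends $x_k$ to $1\otimes 1$ and the other variables to 0. Define $\theta$ by
$g\theta-\theta g=\Delta(g)$, and put $\Delta'(a)=\Delta(a)-a\theta+\theta a$. The
derivation $\Delta'$ lowers degrees by at least 1 and kills $g$. Thus
$\Delta'([f,g])=\Delta'(f)g-g\Delta'(f)$. If \eqref{drop} holds over $A$, it follows that
$\deg(\Delta'(f))\leq n-D-1$.

Let $\pi\colon\mathcal M\to A\langle X\rangle$ apply $\lambda\otimes 1$ to the
coefficient of $t^{e-2}$. Define linear maps $\omega$ and $V$ on words $a$ by
\[
\omega(a)=\pi(\Delta(a)-a\theta),\qquad
V(a)=\sum_{a=a'x_ia''}a'x^e\omega(a'').
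\]
The map $V$ does not increase degrees, and
$\omega(ab)=\omega(a)b+\pi(a\Delta'(b))$. Therefore $V(fg)=V(f)g+fV(g)$. Under
\eqref{drop}, also $V(gf)-V(g)f-gV(f)$ has degree at most $m+n-D$. So \eqref{drop} implies
\begin{equation}\label{tangent}
\deg([V(f),g]+[f,V(g)])\leq m+n-D.
\end{equation}

The map $V$ depends on $g$, compatibly with reduction modulo powers of $s$. Since the
characteristic is zero, we can solve $df/ds=V(f)$, $dg/ds=V(g)$ over $K[[s]]$, order by
order, starting from the given pair. By \eqref{tangent} and induction on the order, the
solution $f(s),g(s)$ satisfies \eqref{drop}. On the polynomials of any bounded degree,
the kernel of $[g(s),\,\cdot\,]$ over $K((s))$ has dimension at most that at $s=0$.
Hence $g(s)$ generates its centralizer.

\emph{The leading form.}
At $s=0$ the component of degree $m$ of $V(g)$ is obtained by replacing $g$ with $U$
everywhere. Then $\theta=\sum_jU^{-j-1}\Delta(U)U^j$. Write $U=U_-u_lU_+$, and let $a$ be
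a word of degree smaller than $\deg(u_l)$. Modulo negative powers of $t$, the Leibniz
rule gives
\[
\Delta(aU_+)-aU_+\theta\equiv\Delta(aU_+)-au_l^{-1}U_-^{-1}\Delta(U)
\equiv\bigl(\Delta(a)-au_l^{-1}\Delta(u_l)\bigr)U_+.
\]
Since $e-2\geq 0$, we obtain $V(U)=\sum_lu_1\cdots\tilde u_l\cdots u_r$, where
$\tilde u_l$ is homogeneous of degree $\deg(u_l)$. For $l=q$ only the words $a$ of
degree $e-1$ contribute, and $\tilde u_q=x^e$ by \eqref{lambda}.

For $l\neq q$ choose a word $a_l$ of maximal $x$-degree in $u_l$. The word
$a_1\cdots a_{q-1}x^ea_{q+1}\cdots a_r$ occurs in the $q$-th summand of $V(U)$ and in no
other. Hence it occurs in $g(s)$, and its $x$-degree exceeds $\deg_x(U)$.
\end{proof}

From now on $K$ is algebraically closed. Let $p\in K[x]$ be monic of degree $m$ and let
$d$ be a proper divisor of $m$. We extend $\deg$ to $L=K((x^{-1}))$, with
$\deg(0)=-\infty$. Let $\mu_m$ be the group of $m$-th roots of unity. We call its
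elements \emph{special} if they lie in $\mu_d$.

The roots of $p(y)=p(x)$ are series $y_\zeta=\zeta x+\cdots\in L$, $\zeta\in\mu_m$. Here
$y_1=x$ and $y_\zeta(y_\eta)=y_{\zeta\eta}$. The substitutions $x\mapsto y_\eta$ preserve
degrees and fix $p$. So the Galois group $\mathcal G$ of these roots over $K(p)$, acting
on $\mu_m$, contains all translations. The orbits of the stabilizer of 1 are called
\emph{suborbits}. They correspond to the classes of roots conjugate over $K(x)$.

We call $P\in K[x,y]$ \emph{$D$-small} if $\deg(P)\leq m-1$ and
\[
\deg(P(x,y_\zeta))\leq m-1-D\quad\text{for all nonspecial }\zeta.
\]
We call $P$ \emph{nontrivial} if $P(x,y_\zeta)\neq 0$ for some nonspecial $\zeta$.

\begin{theorem}\label{reduction}
Let $f,g$ be as in Theorem \ref{main} and satisfy \eqref{drop}. Then, over some
algebraically closed extension of the base field, there is a monic $p$ of degree $m$
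which admits a nontrivial $D$-small polynomial.
\end{theorem}

\begin{proof}
By Lemma \ref{deform} we may assume that $p=g(x,0,\ldots,0)$ is monic of degree $m$. The
leading forms of $f^m$ and $g^n$ commute and have equal degrees, so they are
proportional. Hence $q=f(x,0,\ldots,0)$ has degree $n$. Suppose that all $D$-small
polynomials are trivial.

Write $\zeta\sim\eta$ if $\sigma(\zeta)/\sigma(\eta)\in\mu_d$ for all
$\sigma\in\mathcal G$. This is a $\mathcal G$-invariant equivalence relation, and the
class of 1 is a subgroup $\mu_{m_0}$ of $\mu_d$. By Galois theory and the polynomial form
of the L\"uroth theorem, $p=\Phi(h_0)$, where $h_0\in K[x]$ has degree $m_0$ and the roots
of $h_0(y)=h_0(x)$ are the $y_\zeta$, $\zeta\in\mu_{m_0}$. Every suborbit outside
$\mu_{m_0}$ contains a nonspecial element. Therefore every $D$-small polynomial is
divisible by
\[
J(x,y)=\frac{p(x)-p(y)}{h_0(x)-h_0(y)}.
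\]

Let $\mathfrak a$ be the ideal generated by $X\setminus\{x\}$. We show by induction on
$l\geq 1$ that $g\equiv\Phi(h)\pmod{\mathfrak a^l}$ for some $h\in h_0+\mathfrak a$ of
degree $m_0$. For $l=1$ take $h=h_0$. Suppose that $h$ has been found for $l$. Fix
letters $z_1,\ldots,z_l\in X\setminus\{x\}$ and identify
$x^{i_0}z_1x^{i_1}\cdots z_lx^{i_l}$ with $t_0^{i_0}\cdots t_l^{i_l}$. The corresponding
part of $g-\Phi(h)$ becomes a polynomial $P(t_0,\ldots,t_l)$ of degree at most $m-l$.

Take a nonspecial $\zeta$ and indeterminates $\lambda_1,\ldots,\lambda_{l-1}$ of degree
0, and put
\[
\xi=(\xi_0,\ldots,\xi_l)=(x,\lambda_1x,\ldots,\lambda_{l-1}x,y_\zeta).
\]
Replace the generator $x$ by the diagonal matrix with entries $\xi_j$. Replace each other
generator $z$ by $x\sum_{z_j=z}E_{j-1,j}$, where $E_{ij}$ are the matrix units. Then $h$
becomes an upper triangular matrix with entries of degree at most $m_0$. The differences
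of its diagonal entries have degree exactly $m_0$. So it is diagonalized by a
unitriangular matrix with entries of degree at most 0.

After conjugation by this matrix, $g$ becomes
$\mathrm{diag}(p(\xi_j))+x^lP(\xi)E_{0l}$, and $f$ is triangular with diagonal entries
$q(\xi_j)$. Since $p(\xi_0)=p(\xi_l)$, the $(0,l)$ entry of the commutator is
\[
(q(x)-q(y_\zeta))\,x^lP(\xi).
\]
Its degree is at most $m+n-D$, and $\zeta^n\neq 1$. Hence $\deg(P(\xi))\leq m-l-D$.

It follows that the coefficients of $P$, as a polynomial in $t_1,\ldots,t_{l-1}$, are
$D$-small. Thus $P=J(t_0,t_l)H$ with $\deg(H)\leq m_0-l$. We add to $h$ the elements
corresponding to these $H$, for all $z_1,\ldots,z_l$. Modulo $\mathfrak a^{l+1}$ this
adds $J(t_0,t_l)H$ to the corresponding part of $\Phi(h)$, which completes the induction.

For $l=m+1$ we obtain $g=\Phi(h)$ with $0<\deg(h)<m$. This is impossible, because $g$
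generates its centralizer.
\end{proof}

\section{Counting zeros on the curve $p(x)=p(y)$}

We need two facts on a permutation group of $\mu_m$ containing all translations. By
theorems of Schur \cite[Theorems 23.9 and 24.1]{W}, the suborbits span a Schur ring and
are permuted by the maps $\zeta\mapsto\zeta^k$, $\gcd(k,m)=1$. By the theorem of Muzychuk
on rational Schur rings \cite{M}, see also \cite[Section 5]{KK}, the union of the images
of a suborbit under these maps is a subgroup of $\mu_m$ with some of its proper subgroups
removed.

\begin{lemma}\label{half}
If a suborbit contains a nonspecial element, then at least half of its elements are
nonspecial.
\end{lemma}

\begin{proof}
The maps $\zeta\mapsto\zeta^k$ preserve $\mu_d$. So we may replace the suborbit by the
union $T=H\setminus\bigcup H_i$ of its images. The group $H\cap\mu_d$ lies in a subgroup
$H'$ of some prime index in $H$. Let $\xi$ generate the Sylow subgroup of $H$ for this
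prime. If $\zeta\in T\cap H'$, then $\zeta$ is a power of $\zeta\xi$, so
$\zeta\xi\in T\setminus H'$. This embeds the special elements of $T$ into the nonspecial
ones.
\end{proof}

To $P\in K[x,y]$ we attach the operator
\[
\Psi(F)=\sum_{\zeta\in\mu_m}\psi_\zeta F(y_\zeta),\qquad
\psi_\zeta=\frac{P(x,y_\zeta)}{p'(y_\zeta)},\qquad F\in K[x].
\]
We call $P$ a \emph{kernel} of $\Psi$. By Lagrange interpolation, $\Psi(F)$ is the
coefficient of $y^{m-1}$ in the remainder of $P(x,y)F(y)$ modulo $p(y)-p(x)$. Taking this
coefficient of a product is a perfect pairing on the free $K[p]$-module $K[y]$. Hence the
operators obtained in this way are exactly the $K[p]$-linear endomorphisms of $K[x]$. The
coefficients of a product are
\begin{equation}\label{product}
(\Psi\Psi')_\zeta=\sum_\eta\psi_\eta\,\psi'_{\zeta/\eta}(y_\eta).
\end{equation}

Put $\deg(\Psi)=\max_\zeta\deg(\psi_\zeta)$. If the leading form of $P$ vanishes at all
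points $(1,\zeta)$, we can lower the degree of $P$ modulo $p(x)-p(y)$. Therefore
\begin{equation}\label{kernel}
\Psi\text{ has a kernel of degree at most }m-1+\deg(\Psi).
\end{equation}
In particular, a nonzero operator has degree at least $1-m$.

Let $\mathcal B_k$ be the space of operators of degree at most $k$ with
$\deg(\psi_\zeta)\leq k-D$ for all nonspecial $\zeta$. Then
$\mathcal B_k\mathcal B_l\subset\mathcal B_{k+l}$, multiplication by $x$ lies in
$\mathcal B_1$, and the $D$-small polynomials give the elements of $\mathcal B_0$.
Passing from $P(x,y)$ to $P(y,x)$ interchanges $\deg(\psi_\zeta)$ and
$\deg(\psi_{1/\zeta})$.

\begin{lemma}\label{count}
Let $P$ be nontrivial and $D$-small. Let $S$ be the set of all $\zeta\neq 1$ with
$\psi_\zeta\neq 0$, and let $M=|S|$. Then
\[
D\leq 2M,\qquad D\leq\frac{(m-1)^2}{m-d}=m+d-2+\frac{(d-1)^2}{m-d}.
\]
\end{lemma}

\begin{proof}
The set $S$ is a union of suborbits. Divide $P$ by the product of all $y-y_\zeta$ with
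$\zeta\notin S\cup\{1\}$. The quotient $B$ lies in $K[x,y]$, and
$\deg(B(x,y_\zeta))=M+\deg(\psi_\zeta)$ for $\zeta\in S$. The product of the
$B(x,y_\zeta)$ over a suborbit in $S$ is a nonzero polynomial in $x$, so its degree is
nonnegative. For a suborbit with a nonspecial element, Lemma \ref{half} now gives
$D\leq 2M$.

The product $\Pi$ over the whole of $S$ satisfies
\begin{equation}\label{norm}
0\leq\deg(\Pi)=M^2+\sum_{\zeta\in S}\deg(\psi_\zeta).
\end{equation}
Hence $(M-d+1)D\leq M^2$. The function $M^2/(M-d+1)$ increases for $M>2d-2$, and
$M\leq m-1$. This proves the second inequality if $M>2d-2$. Otherwise
$D\leq 4(d-1)\leq(m-1)^2/(m-d)$.
\end{proof}

\begin{lemma}\label{even}
Let $m=2d$ with $d\geq 4$ even. Then there is no nontrivial $D$-small polynomial for
$D=4d-4$.
\end{lemma}

\begin{proof}
Suppose that $P$ is one. Passing to $P(x,y)\pm P(y,x)$, we may assume that $P$ is
symmetric or skew-symmetric. By Lemma \ref{count}, $M\geq 2d-2$. If $M=2d-2$, then
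$S=\mu_m\setminus\{\pm 1\}$ by symmetry. This set has $d$ nonspecial elements, and
\eqref{norm} gives $dD\leq(2d-2)^2$, which is false.

So $M=2d-1$ and $M^2=dD+1$. By \eqref{norm}, $\deg(\Pi)\leq 1$. Up to sign, $\Pi$ is the
resultant in $y$ of $P$ and $J=(p(x)-p(y))/(x-y)$. Hence
\[
\deg(\Pi)=\dim_KK[x,y]/(J,P).
\]
If $P$ is skew-symmetric, then $x-y$ divides $P$, and this dimension is at least
$\deg(p')>1$. Thus $P$ is symmetric. The dimension is then even, because $K[x,y]$ is free
of rank 2 over the symmetric polynomials. So it is zero, and $P$ is invertible modulo $J$.

Now \eqref{norm} shows that $\deg(\psi_\zeta)$ equals 0 for special $\zeta\neq 1$ and
$-D$ for nonspecial $\zeta$, with a single exception, where it is smaller by 1. By
symmetry the exception is $\zeta=-1$.

Let $c_\eta$ be the constant term of $\psi_\eta$. By \eqref{product}, the coefficient of
$x^j$ in $(\Psi x^j\Psi)_{-1}$ is $\sum_{\eta\in\mu_d}c_\eta c_{-1/\eta}\eta^j$. We have
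$c_\eta\neq 0$ for special $\eta\neq\pm 1$, so this sum is nonzero for some $j$ with
$0\leq j<d$.

Write a kernel of $\Psi x^j\Psi\in\mathcal B_j$ as $QP$ modulo $J$, with $\deg(Q)$
minimal. Then $Q(x,y_{-1})$ has degree $j+1$, and $Q(x,y_\zeta)$ has degree at most $j$
for $\zeta\neq\pm 1$. By minimality, the leading form of $Q$ is not divisible by that of
$J$, so $\deg(Q)=j+1\leq d$. But this form vanishes at the $2d-2>d$ points $(1,\zeta)$,
$\zeta\neq\pm 1$, a contradiction.
\end{proof}

\section{The case $m\geq 4d$}

For $G\in K[x,y]$ let $G*\Psi$ be the operator with coefficients
$G(x,y_\zeta)\psi_\zeta$. For $\Psi\in\mathcal B_k$ put
\[
\ell(\Psi)=\sum_{\zeta\in\mu_d}\max\{0,D-k+\deg(\psi_\zeta)\},
\]
\[
I_j(\Psi)=\{G\in K[x,y]:\ \deg(G)\leq j,\ \deg(G*\Psi)\leq j+k-D\}.
\]
Both depend on $k$, which will always be specified together with $\Psi$.

\begin{lemma}\label{syzygy}
Let $\Psi\in\mathcal B_k$, $k\geq 0$, and suppose that $N=D+1-k>2\sqrt{\ell(\Psi)}$.
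Then there are $s<N/2$ and $0\neq G\in I_s(\Psi)$ such that $s(N-s)\leq\ell(\Psi)$ and
\[
I_j(\Psi)=\{GQ:\ \deg(Q)\leq j-s\}\quad\text{for all }j<N-s.
\]
\end{lemma}

\begin{proof}
Let $m'=m-1+k$. Homogenize a kernel of $\Psi$ to a form $P(x,y,z)$ of degree $m'$, and
$p(x)-p(y)$ to a form $A$ of degree $m$. The curve $A=0$ meets the line $z=0$
transversally at the points $(1:\zeta:0)$. At these points $P$ has order
$k-\deg(\psi_\zeta)$ on the curve. So the ideal sheaf $\mathcal I=(P,A,z^D)$ on
$\mathbb P^2$ has colength $mD-\ell(\Psi)$. In the exact sequence
\[
0\to\mathcal E\to\mathcal O\oplus\mathcal O(k-1)\oplus\mathcal O(m'-D)
\to\mathcal I(m')\to 0
\]
the sheaf $\mathcal E$ is locally free of rank 2. The Whitney formula gives
$c_1(\mathcal E)=-N$ and $c_2(\mathcal E)=\ell(\Psi)$.

The sections of $\mathcal E(j)$ are the relations $GP+HA+Cz^D=0$ with $G$ a form of
degree $j$. By \eqref{kernel}, taking $G(x,y,1)$ maps them onto $I_j(\Psi)$. This map is
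injective for $j<N$, because $G=0$ implies that $z^D$ divides $H$, which has degree
$j+k-1<D$.

By the Schwarzenberger inequality \cite[Chapter II, \S 1]{OSS}, a semistable bundle of
rank 2 on $\mathbb P^2$ has $c_1^2\leq 4c_2$. So $\mathcal E$ is not semistable, and the
least $s$ for which $\mathcal E(s)$ has a nonzero section satisfies $s<N/2$. This section
vanishes on a finite scheme $Y$ of length
\[
c_2(\mathcal E(s))=\ell(\Psi)-s(N-s)\geq 0.
\]
The sequence $0\to\mathcal O(-s)\to\mathcal E\to\mathcal I_Y(s-N)\to 0$ gives the last
assertion.
\end{proof}

\begin{theorem}\label{four}
If $m\geq 4d$, then there is no nontrivial $D$-small polynomial for $D=m+d-1$.
\end{theorem}

Until the end of its proof we assume that such a polynomial $P$ exists. Let
$\Psi\in\mathcal B_0$ be its operator and let $N=m+d\geq 5d$. Put
\[
D_\zeta=\min\{D,-\deg(\psi_\zeta)\},\qquad
w_\zeta=\min\{D_{\zeta_1}+\cdots+D_{\zeta_l}:\ \zeta=\zeta_1\cdots\zeta_l,\ l\geq 0\}.
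\]
Thus $w_1=0$, $0\leq w_\zeta\leq D_\zeta$, $w_{\zeta\eta}\leq w_\zeta+D_\eta$, and
$w_\zeta=D$ for nonspecial $\zeta$. Adding to $P$ a general multiple of $P(y,x)$, we may
assume that $w_\zeta=w_{1/\zeta}$. The first inequality of Lemma \ref{count} shows that
\begin{equation}\label{nonzero}
G*\Psi\neq 0\quad\text{if } G\neq 0 \text{ and }\deg(G)<2d.
\end{equation}

\begin{lemma}\label{saturate}
There is $\Psi'\in\mathcal B_{d-1}$ such that $\deg(\psi'_\zeta)\leq d-1-w_\zeta$ for all
$\zeta$, with equality whenever $w_\zeta<D$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{\zeta:w_\zeta<D\}\subset\mu_d$. Consider the linear combinations $\Theta$
of products of $\Psi$ and $x$ with exactly $k$ factors $x$. By \eqref{product}, their
coefficients satisfy $\deg(\theta_\zeta)\leq k-w_\zeta$. The coefficients of
$x^{k-w_\zeta}$ in $\theta_\zeta$, $\zeta\in\Sigma$, form a vector, and these vectors
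fill a subspace $W_k\subset K^\Sigma$.

The identity operator gives the basis vector $e_1\in W_0$. Multiplication by $x$ from the
left shows that $W_k\subset W_{k+1}$. Hence $W_k=W_{k+1}$ for some $k\leq d-1$.
Multiplication by $x$ from the right acts by the diagonal matrix with the distinct entries
$\zeta$, so this $W_k$ is spanned by basis vectors.

Multiplication by $\Psi$ from the right preserves $W_k$. It acts by a matrix whose
$(\eta,\zeta)$ entry is nonzero exactly when $w_\zeta=w_\eta+D_{\zeta/\eta}$. Following a
minimizing factorization of $\zeta\in\Sigma$, we get $e_\zeta\in W_k$. So
$W_{d-1}=K^\Sigma$, and we choose in it a vector without zero coordinates.
\end{proof}

Put $I_j=I_j(\Psi')$. It consists of the polynomials $G$ with
\[
\deg(G)\leq j,\qquad \deg(G(x,y_\zeta))\leq j-D+w_\zeta\quad\text{for all }\zeta.
\]
In particular, $I_j\subset I_j(\Psi)$.

\begin{lemma}\label{generator}
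There are $r<1.4d$ and $0\neq G\in I_r$ such that
\begin{equation}\label{budget}
r(N-r)\leq dD-\sum_{\zeta\in\mu_d}w_\zeta
\end{equation}
and $I_{r+j}=\{GQ:\deg(Q)\leq j\}$ for $0\leq j<d$. Moreover, the elements $\zeta$ with
$D_\zeta<D$ generate $\mu_d$.
\end{lemma}

\begin{proof}
Since $dN\leq N^2/5$, the inequalities $0\leq t\leq 0.72N$ and $t(N-t)<dN$ imply
$t<0.28N$, and then $t<d/0.72<1.4d$.

We have $\ell(\Psi)=\sum_{\mu_d}(D-D_\zeta)<dN<N^2/4$. Lemma \ref{syzygy} gives
$G_0\in I_s(\Psi)$ with $s(N-s)\leq\ell(\Psi)$, so $s<1.4d$. By \eqref{nonzero},
$1-m\leq\deg(G_0*\Psi)\leq s-D$, that is, $s\geq d$. Hence $\ell(\Psi)\geq dm>dD/2$. So
more than half of the elements of $\mu_d$ have $D_\zeta<D$, and they generate $\mu_d$.

Let $\Psi''=G_0*\Psi'\in\mathcal B_{s+d-1}$. Since
$\deg(G_0(x,y_\zeta))\leq s-D+D_\zeta$, we have
\[
\ell(\Psi'')\leq\sum_{\zeta\in\mu_d}(D_\zeta-w_\zeta)\leq dD-\ell(\Psi)<d^2.
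\]
Lemma \ref{syzygy} applies to $\Psi''$ with $N''=N-s-d+1>2d$ and gives
$G_1\in I_{s_1}(\Psi'')$. Put $G=G_0G_1$ and $r=s+s_1$. Then $G\in I_r$. Since
$N-2s\leq N''$,
\[
r(N-r)=s(N-s)+s_1(N-2s-s_1)\leq\ell(\Psi)+\ell(\Psi'').
\]
This proves \eqref{budget}. Also $r<(N+s)/2<0.72N$, so $r<1.4d$.

Finally, let $G'\in I_{r+j}$ with $0\leq j<d$, so that $2r+j<N$. Since $r+j<N-s$, we have
$G'=G_0G''$ with $\deg(G'')\leq s_1+j$. The equality $G''*\Psi''=G'*\Psi'$ shows that
$G''\in I_{s_1+j}(\Psi'')$. Since $s_1+j<N''-s_1$, we get $G''=G_1Q$ with $\deg(Q)\leq j$.
\end{proof}

For a rational function in one or two variables, $\deg$ means the degree of the numerator
minus the degree of the denominator.

\begin{lemma}\label{rho}
There is $\rho\in K(x)$ with $\deg(\rho)=d$ such that
\begin{equation}\label{almost}
\deg\bigl(\psi_\zeta\cdot(\rho(y_\zeta)-\rho(x))\bigr)\leq d-D=1-m
\quad\text{for all }\zeta.
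\end{equation}
If $b$ is its reduced denominator and $\beta=\deg(b)$, then $d+2\beta<1.4d$ and
\begin{equation}\label{budget2}
\sum_{\zeta\in\mu_d}w_\zeta\leq d(d-1)-2\beta(m-d-2\beta).
\end{equation}
\end{lemma}

\begin{proof}
Take $G$ and $r$ from Lemma \ref{generator}. For $0\leq j<d$ apply $\Psi$ to $y^jG(x,y)$
in the variable $y$. The result $G'$ has degree at most $r+j$, and
\[
G'(x,y_\zeta)=\sum_\eta\psi_\eta(y_\zeta)\,y_{\zeta\eta}^j\,G(x,y_{\zeta\eta}).
\]
The inequality $w_{\zeta\eta}-D_\eta\leq w_\zeta$ shows that $G'\in I_{r+j}$. Hence
$G'=\chi_jG$, and $\chi_j$ depends only on $y$ because $\deg_x(G')\leq\deg_x(G)$. Let $W$
be the span of the coefficients of $G$ as a polynomial in $x$. Renaming their variable,
we have proved that
\begin{equation}\label{chi}
\Psi(x^jF)=\chi_j(x)F\quad\text{for }F\in W,\ 0\leq j<d.
\end{equation}

The polynomial $G(y,x)$ lies in $I_r=KG$. So $G=\sum c_{il}F_i(x)F_l(y)$ for a basis
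$\{F_i\}$ of $W$ with distinct degrees. Since $w_1=0$ and $r<D$, we have $G(x,x)=0$. This
forces $c_{il}\neq 0$ for some $i\neq l$. Thus $W$ contains nonzero $F,F'$ with
$\deg(F)>\deg(F')$ and $e=\deg(FF')\leq r$.

By \eqref{chi}, the operator $\Theta=F'\Psi F-F\Psi F'\in\mathcal B_e$ kills
$1,x,\ldots,x^{d-1}$. Suppose that $\deg(\Theta)>e-D$, and let $c_\zeta$ be the
coefficient of $x^{\deg(\Theta)}$ in $\theta_\zeta$. Then $c_\zeta=0$ for nonspecial
$\zeta$, and $\sum_{\mu_d}c_\zeta\zeta^j=0$ for $0\leq j<d$. So all $c_\zeta$ vanish,
which is absurd. Hence $\deg(\Theta)\leq e-D$. For $\rho=F/F'$ this reads
\[
\deg\bigl(\psi_\zeta\cdot(\rho(y_\zeta)-\rho(x))\bigr)\leq\deg(\rho)-D.
\]

If $D_\zeta<D$, it follows that $\zeta^{\deg(\rho)}=1$. So $d$ divides $\deg(\rho)$, and
$0<\deg(\rho)\leq r<2d$ gives $\deg(\rho)=d$. Finally, $d+2\beta\leq e\leq r<N/2$. Hence
$(d+2\beta)(m-2\beta)\leq r(N-r)$, and \eqref{budget2} follows from \eqref{budget}.
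\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Write $\partial\gamma=\gamma(x)-\gamma(y)$ for $\gamma\in K(x)$. By \eqref{almost} and
\eqref{kernel}, there are polynomials $H,C$ with
\[
b(x)b(y)\,\partial\rho\cdot P=H\,\partial p+C,\qquad
\deg(C)\leq 2\beta,\quad \deg(H)\leq d+2\beta-1.
\]
By \eqref{nonzero}, $C\neq 0$. Since $C(x,x)=0$, we have $\beta\geq 1$. Put
$\kappa=C/(b(x)b(y))$.

\emph{The descent.}
We start with
\[
\gamma_0=p,\quad \gamma_1=\rho,\quad R_0=P,\quad R_1=\frac{H}{b(x)b(y)},
\]
and write $d_i=\deg(\gamma_i)$. Suppose that $d_i$ is a positive proper divisor of
$d_{i-1}$, as it is for $i=1$. Cancelling leading terms, we find a polynomial $\Phi_i$ of
degree $d_{i-1}/d_i$ such that
\[
\gamma_{i+1}=\gamma_{i-1}-\Phi_i(\gamma_i)
\]
has degree $d_{i+1}<d_{i-1}$ which is negative or not divisible by $d_i$. We put
\[
R_{i+1}=R_{i-1}-\frac{\partial(\Phi_i(\gamma_i))}{\partial\gamma_i}R_i.
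\]
The process stops at the first $k\geq 1$ for which $d_{k+1}$ is not a positive divisor of
$d_k$. Let $A_i=m/d_{i-1}$. Induction gives the following properties for
$1\leq i\leq k+1$.

(a) The reduced denominator of $\gamma_i$ is $b^{A_i}$. In particular, $\gamma_i\neq 0$.

(b) $R_i$ is a sum of polynomials divided by $b(x)^ub(y)^v$, with $u,v\geq 0$ and
$u+v\leq A_i+1$.

(c) $R_{i-1}\partial\gamma_i-R_i\partial\gamma_{i-1}=\pm\kappa$.

(d) $\deg(\psi_\zeta\cdot(\gamma_i(y_\zeta)-\gamma_i(x)))\leq 1-d_{i-1}$ for all $\zeta$.

\noindent
For (d), the case $i=1$ is \eqref{almost}. In the inductive step, passing from
$\gamma_i$ to $\Phi_i(\gamma_i)$ raises the degree of the difference by at most
$d_{i-1}-d_i$.

\emph{The last step of the descent.}
Let $1\leq i\leq k$. If $\zeta^{d_{i+1}}\neq 1$, then (d) gives
$D_\zeta\geq d_i+d_{i+1}-1$. Every factorization of such a $\zeta$ has a factor with the
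same property, so also $w_\zeta\geq d_i+d_{i+1}-1$. For $i<k$, the set
$\mu_{d_i}\setminus\mu_{d_{i+1}}$ therefore contributes at least
$d_i(d_i-1)-d_{i+1}(d_{i+1}-1)$ to the sum in \eqref{budget2}. Put $\delta=d_k$ and
$c=\gcd(\delta,d_{k+1})$. We obtain
\begin{equation}\label{last}
2\beta(m-d-2\beta)\leq\delta(\delta-1)-(\delta-c)\max\{0,\delta+d_{k+1}-1\}.
\end{equation}

The left-hand side is positive. If $d_{k+1}>0$, then $d_{k+1}\geq 2c$ and
$\delta\geq 2c$, so the right-hand side is at most $-c(\delta-2c+1)<0$. Hence
$d_{k+1}=-e<0$. Write
\[
\gamma=\gamma_{k+1},\quad R=R_{k+1},\quad A=A_k,\quad A'=A_{k+1},\quad B=A'\beta.
\]
Then $B\geq 4\beta$ and $B\delta=m\beta$. The function $\gamma$ has $B$ poles and a zero
of order $e$ at infinity, so $e\leq B$.

Since $d+2\beta<0.35m$, inequality \eqref{last} gives $1.3B\delta<\delta^2$. In
particular, $c\leq e<\delta$. Using \eqref{last} again, we get
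\[
e(2\delta-e)>2\beta(m-d)-4\beta^2\geq\frac32B\delta-4\beta^2
>\frac{3B}4\Bigl(2\delta-\frac{3B}4\Bigr).
\]
Thus
\begin{equation}\label{sizes}
e>3B/4,\qquad \delta-\beta>B.
\end{equation}
We have $\deg(\kappa)\leq 0$, $\deg(R_1)\leq d_1-1$, and $d_i+d_{i+1}\geq 1$ for
$i\leq k$. By (c) and induction, $\deg(R_i)\leq d_i-1$. In particular,
$\deg(R)\leq -e-1$.

\emph{Counting zeros on the curve $\gamma(x)=\gamma(y)$.}
The equation $\gamma(y)=\gamma(x)$ has $B$ distinct roots $y$ over $K(x)$. For each of
them, (c) gives
\begin{equation}\label{R}
R\,\partial\gamma_k=\pm\kappa.
\end{equation}
So $R(x,y)=0$ implies $C(x,y)=0$. Hence the number $M$ of roots with $R(x,y)\neq 0$ is at
least $(A'-2)\beta>0$. Let $\Pi\in K(x)\setminus\{0\}$ be the product of these $M$ values
of $R$. We estimate its order at each point, expanding the roots in Puiseux series.

Let $x\to\infty$. If $y\to\infty$, then $y$ has degree 1 and $\deg(R(x,y))\leq -e-1$.
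Otherwise $y$ tends to a finite zero of $\gamma$, and \eqref{R} gives
$\deg(R(x,y))\leq\beta-\delta$. By \eqref{sizes}, $\deg(\Pi)<-3BM/4$.

Let $x$ tend to a finite point which is not a root of $b$. Then $y$ does not tend to a
root of $b$. If $y$ stays finite, so does $R$. If $y\to\infty$, then $R\to 0$ by
\eqref{R}, since $\delta>\beta$. Thus $\Pi$ has no pole at this point.

Let $x$ tend to a root of $b$, and normalize the valuation by $\nu(b(x))=1$. By (a), $y$
tends to a root $\alpha$ of $b$ and $\nu(b(y))=1$. By (b), $\nu(R)\geq -A'-1$. If the
leading terms of $\gamma_k(x)$ and $\gamma_k(y)$ are different, then \eqref{R} gives the
better bound $\nu(R)\geq A-2$.

If $\alpha$ has multiplicity $j$, then $A'j$ roots $y$ tend to $\alpha$. The leading
terms of the series $y-\alpha$ are the multiples of one of them by all $A'j$-th roots of
unity. So $\gamma_k(y)$ has a prescribed leading term for at most $Aj$ of these roots.
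Altogether the better bound fails for at most $A\beta$ roots, and
\[
\nu(\Pi)\geq M(A-2)-A\beta(A'+A-1).
\]

The degree of $\Pi$ is the sum of its orders at the finite points. Hence
\[
-\frac34A'\beta M>\beta\bigl(M(A-2)-A\beta(A'+A-1)\bigr).
\]
Together with $M\geq(A'-2)\beta$ this gives
\[
(A'-2)\Bigl(\frac34A'-2\Bigr)<A(A+1).
\]
If $k=1$, then $A=1$ and $A'\geq 4$, and the inequality is false. If $k\geq 2$, then
$A\geq 4$ and $A'\geq 2A$. The inequality then implies $2A^2-8A+4<0$, which is also false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $[f,g]\neq 0$, because $f\notin K[g]$. Put $D=m+n-\deg([f,g])$; we may assume
that $D\geq 1$. Theorem \ref{reduction} gives a nontrivial $D$-small polynomial, which is
also $D'$-small for $1\leq D'\leq D$. Theorem \ref{four} now proves (i), Lemmas
\ref{count} and \ref{even} prove (ii), and Lemma \ref{count} proves (iii).

Example \ref{ex2} attains the bound in (ii) for $d\geq 3$. Example \ref{ex1} covers the
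remaining cases. Its commutator has degree exactly $n-d+2$. Indeed, the leading form of
$[h^i,x]$ is $\sum_{l=0}^{i-1}\bar h^l[y,x]\bar h^{i-1-l}\neq 0$, where $\bar h=x^d$ for
$d>1$ and $\bar h=x+y$ for $d=1$.
\end{proof}

\section{Fractional powers and subalgebras}

Let $\mathcal A(X)$ be the Malcev -- Neumann algebra of the free group on $X$, for an
ordering which refines the total degree, as in \cite{DY, MLY}. If the leading form of $g$
is an $a$-th power, then $g$ has an $a$-th root in $\mathcal A(X)$ \cite{B2}.
Makar-Limanov and Yu conjectured that the conclusion of the next theorem holds for all
nonintegral exponents $b/a>1$. Drensky and Yu \cite{DY} showed that it can fail for the
exponent $3/2$.

\begin{theorem}
Let $g\in K\langle X\rangle$ generate its centralizer, and let its leading form be an
$a$-th power. Let $b/a>1$ be nonintegral and different from $3/2$ and $4/3$. Then
$g^{b/a}\in\mathcal A(X)$ has a monomial of positive degree containing a negative power
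of a generator.
\end{theorem}

\begin{proof}
Otherwise the terms of positive degree of $g^{b/a}$ form a polynomial
$f\in K\langle X\rangle$ of degree $(b/a)\deg(g)$. Then $[f,g]=[f-g^{b/a},g]$ has degree
at most $\deg(g)$, contrary to Corollary \ref{cor}.
\end{proof}

\begin{theorem}
Let $f,g$ be as in Theorem \ref{main}, with algebraically dependent leading forms. Let
$n>m$ and $n/m\neq 3/2,4/3$. Then the least degree of a nonconstant element of the
subalgebra generated by $f$ and $g$ is $m$.
\end{theorem}

\begin{proof}
Let $Q\in K\langle x,y\rangle$ be nonconstant. If $w(Q)\geq m+n$, then \eqref{MLY} and
Corollary \ref{cor} give $\deg(Q(f,g))>m$. Otherwise $Q(f,g)\in Kf+K[g]$, and its degree
is at least $m$ because $m$ does not divide $n$.
\end{proof}

One case of Problem \ref{least} remains open. For $m=3d$, Lemma \ref{syzygy} still gives
a curve of degree less than $2d$, but this is too weak for the rest of Section 4.

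\begin{problem}
Does the inequality $\deg([f,g])\geq n-d+2$ of Theorem \ref{main} hold also for $m=3d$?
\end{problem}

By Theorem \ref{main} (iii), it does for $d\leq 3$. An affirmative answer for all $d$
would show that $3/2$ is the only ratio of degrees for which Conjecture \ref{Yu} fails.

\begin{thebibliography}{MLY}

\bibitem[AM]{AM} S.S. Abhyankar, T.T. Moh, Embeddings of the line in the plane,
J. Reine Angew. Math. {\bf 276} (1975), 148--166.

\bibitem[B1]{B1} G.M. Bergman, Centralizers in free associative algebras,
Trans. Amer. Math. Soc. {\bf 137} (1969), 327--344.

\bibitem[B2]{B2} G.M. Bergman, Conjugates and $n$th roots in Hahn--Laurent group rings,
Bull. Malaysian Math. Soc. {\bf 1} (1978), 29--41.

\bibitem[C]{C} P.M. Cohn, Free Ideal Rings and Localization in General Rings,
Cambridge University Press, 2006.

\bibitem[DY]{DY} V. Drensky, J.-T. Yu, Degree estimate for commutators, arXiv:0806.0439.

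\bibitem[KK]{KK} M. Klin, I. Kov\'acs, Automorphism groups of rational circulant graphs
through the use of Schur rings, arXiv:1008.0751.

\bibitem[LY]{LY} Y.-C. Li, J.-T. Yu, Applications of degree estimate for subalgebras,
arXiv:1011.6551.

\bibitem[MLY]{MLY} L. Makar-Limanov, J.-T. Yu, Degree estimate for subalgebras generated
by two elements, J. Eur. Math. Soc. {\bf 10} (2008), 533--541.

\bibitem[M]{M} M. Muzychuk, The structure of rational Schur rings over cyclic groups,
European J. Combin. {\bf 14} (1993), 479--490.

\bibitem[OSS]{OSS} C. Okonek, M. Schneider, H. Spindler, Vector Bundles on Complex
Projective Spaces, Birkh\"auser, 1980.

\bibitem[PM]{PM} F. Pakovich, M. Muzychuk, Solution of the polynomial moment problem,
Proc. London Math. Soc. {\bf 99} (2009), 633--657.

\bibitem[R]{R} I. Reider, Vector bundles of rank 2 and linear systems on algebraic
surfaces, Ann. of Math. {\bf 127} (1988), 309--316.

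\bibitem[W]{W} H. Wielandt, Finite Permutation Groups, Academic Press, 1964.

\end{thebibliography}

\end{document}
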